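# Three explicit barriers for the initial and boundary blow-up problem for the parabolic $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Pang and Chen constructed minimal and maximal solutions of $u_t-\Delta_pu+b(x,t)f(u)=0$ with infinite initial and boundary values, and estimated them from above and below. We give a short proof of their theorem that uses three explicit barriers and no theory of elliptic large solutions. It needs fewer hypotheses and gives upper and lower bounds that match. One side assertion of the original statement, monotonicity in time, is false in general. We give a counterexample and a corrected version.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain, $p>1$, $p'=p/(p-1)$, and $Q=\Omega\times(0,T)$ with $T<\infty$. Write $d=d(x)=\operatorname{dist}(x,\partial\Omega)$. We study
$$\mathcal Lu:=u_t-\Delta_pu+b(x,t)f(u)=0\quad\text{in }Q$$
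under the following hypotheses, taken from [WPC].

**(H1)** $f\in C^1[0,\infty)$, $f(0)=0$, $f'>0$ on $(0,\infty)$, and $f(s)/s^{p-1}$ is increasing. Moreover, $f$ is regularly varying at infinity with index $\rho>\max\{1,p-1\}$.

**(H2)** $b\in C(Q)$ and $\alpha_1(t)k^p(d)\le b\le\alpha_2(t)k^p(d)$, where $\alpha_1,\alpha_2$ are positive and continuous on $[0,T)$. The function $k\in C^1(0,\mu)\cap L^1(0,\mu)$, with $\mu\ge\operatorname{diam}\Omega$, is positive and monotone. Its primitive $K(s)=\int_0^sk$ satisfies $(K/k)'(s)\to\ell\in(0,\infty)$ as $s\to0$.

The third hypothesis is assumed only where stated.

**(H3)** $\rho>p-1-(p-2)/\ell$.

We set $f=0$ on $(-\infty,0)$. Solutions, subsolutions and supersolutions are continuous functions with $\nabla u\in L^p_{\rm loc}$ that satisfy the equation or inequality in distributions. A *large solution* is a positive solution in $Q$ such that, for every $t^*<T$,
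$$u(x,t)\to\infty\quad\text{as }\min\{d(x),t\}\to0,\ \ t\le t^*.$$
The definition in [WPC] also asks for a locally square integrable time derivative. This is automatic; see the Appendix.

Put $F(s)=\int_0^sf$ and
$$G(s)=\int_s^\infty\frac{d\sigma}{f(\sigma)},\qquad H(s)=\int_s^\infty\frac{d\sigma}{(p'F(\sigma))^{1/p}},\qquad \xi=G^{-1},\qquad\phi=H^{-1}.$$
Both $G$ and $H$ are decreasing bijections of $(0,\infty)$. The monotonicity of $f(s)/s^{p-1}$ is used only here, to ensure $H(0+)=\infty$. Note that $\xi'=-f(\xi)$ and $\xi(0)=\infty$.

Finally, put
$$Z=\phi\circ K,\qquad f^*(s)=k^p(Z^{-1}(s))\,f(s).$$
The function $f^*$ is regularly varying with index $\rho-(1-\ell)(\rho+1-p)$, and (H3) says that this index exceeds $1$. So under (H3) there is a solution $\xi^*$ of $(\xi^*)'=-f^*(\xi^*)$ with $\xi^*(0)=\infty$. How $f^*$ is continued below the range of $Z$ plays no role.

### Known results

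Bandle, Díaz and Díaz [BDD] and Véron [V] treated autonomous problems. Du, Peng and Poláčik [DPP] treated $p=2$ with a power nonlinearity and a weight comparable to a power of $d$.

For the present setting, the best result I know is the main theorem of Wang, Pang and Chen [WPC, Theorem 1.1]. Under (H1)–(H3) it gives a minimal large solution $\underline u$ and a maximal large solution $\overline u$. For each $t^*<T$ it gives, on $\Omega\times(0,t^*]$,
$$
\begin{aligned}
c\,[\xi^*(t)+Z(d)]&\le\underline u\le\overline u\le C\,[\xi(t)+Z(d)]&&\text{if $k$ is non-increasing},\\
c\,[\xi(t)+Z(d)]&\le\underline u\le\overline u\le C\,[\xi^*(t)+Z(d)]&&\text{if $k$ is non-decreasing}.
\end{aligned}\tag{1}
$$
The lower bounds are proved there under one more condition:

**(C)** For some $l>\max\{1,p-1\}$, $f(\varepsilon s)\le\varepsilon^lf(s)$ for all $s>0$ and all small $\varepsilon>0$.

That proof, the only one I know, rests on existence, uniqueness and the blow-up rate for the elliptic problem $\Delta_pz=k^p(d)f(z)$, $z|_{\partial\Omega}=\infty$. It also uses the stability of $z$ under inner and outer perturbations of $\Omega$. Each of the four bounds in (1) has its own construction, supported by auxiliary nonlinearities and a series of lemmas on regular variation and ordinary differential equations.

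### What is new

Define
$$M(x,t)=\max\{\,\xi(t\,k^p(d)),\ Z(d)\,\}.$$

**Theorem 1.** *Assume (H1) and (H2).*

1. *There are large solutions $\underline u,\overline u$ such that every large solution $u$ satisfies $\underline u\le u\le\overline u$.*
2. *For every $t^*<T$ there are $c,C>0$ such that*
$$cM\le\underline u\le\overline u\le CM\quad\text{in }\Omega\times(0,t^*].\tag{2}$$
*The constant $c$ depends on $t^*$ only through an upper bound for $\alpha_2$ on $[0,t^*]$, and $C$ only through a positive lower bound for $\alpha_1$ there.*
3. *If (H3) holds, then all four bounds in (1) hold. Condition (C) is not needed.*
4. *If $b$ is non-decreasing in $t$, then $\underline u$ is non-increasing in $t$.*

Estimate (2) is sharper than (1). For example, take $p=2$, $f(s)=s^\rho$ and $k^2(s)=s^\beta$ with $\beta>-2$. Then (2) says that $u^{\rho-1}$ is comparable to $d^{-\beta}(t^{-1}+d^{-2})$, whereas the two sides of (1) are comparable only when $\beta=0$.

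Theorem 1 contains [WPC, Theorem 1.1], subject to two corrections which Section 4 shows to be necessary.

* [WPC] asserts part 4 with no condition on $b$. That assertion is false.
* [WPC] words the boundary condition and the interior bounds as uniform up to $t=T$, while allowing $\alpha_1(T)=0$ and $\alpha_2(T)=\infty$. They must be read on each $(0,t^*]$, as above, or solutions need not exist. If $\alpha_1,\alpha_2$ lie between positive constants, then (2) does hold uniformly up to $T$.

The idea is that $M$ is the height at which absorption balances the other two terms of the equation; see (7). Far above this height there is a supersolution on a single interior cylinder. Far below it, one of two bounded functions is a subsolution.

The upper barrier is of the classical Keller–Osserman type [K, O], in the parabolic form of Brezis and Friedman [BF]. Working on balls of radius $d/2$ is familiar from elliptic problems with weights, for example [CCEG]. The double approximation is that of [V], but we take the two limits in both orders.

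Sections 2 and 3 contain the proof of Theorem 1. Section 5 is a supplement that deduces the other two theorems of [WPC].

## 2. Standard tools

We use three basic facts about bounded solutions. None involves infinite data or singular coefficients. Write $\mathcal A(z)=|z|^{p-2}z$.

**(T1) Comparison.** *Let $g(x,t,s)$ be continuous and non-decreasing in $s$. Let $v$ be a subsolution and $w$ a supersolution of $u_t-\Delta_pu+g(x,t,u)=0$ in a bounded open cylinder. If $\limsup(v-w)\le0$ at each point of the parabolic boundary, then $v\le w$. The differential inequalities are needed only on $\{v>w\}$.*

Indeed, subtract the inequalities and test with $(v-w-\varepsilon)_+$, using Steklov averages. This function vanishes near the parabolic boundary. Monotonicity of $\mathcal A$ and $g$ gives $\int(v-w-\varepsilon)_+^2\,dx\le0$ at each time.

**(T2) Constant data.** *Let $U\Subset Q$ be a cylinder with smooth base, and let $n>0$. There is a solution $u\in C(\overline U)$ of $\mathcal Lu=0$ with $0\le u\le n$ that equals $n$ on the parabolic boundary.*

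Replace $f(s)$ by $f(\min\{s,n\})$. The problem becomes a Lipschitz perturbation of the $L^2$ gradient flow of $\frac1p\int|\nabla u|^p$, so it is solvable by [B, Theorem 3.6] and Picard iteration. Testing with $(u-n)_+$ and $u_-$ gives $0\le u\le n$. Continuity up to the boundary is [D, Chapters III and IV, Theorem 1.2], and is classical for $p=2$.

**(T3) Compactness.** *Locally bounded weak solutions of $u_t-\Delta_pu=g$ with $g\in L^\infty_{\rm loc}$ are continuous. If $\partial_tu_i-\Delta_pu_i=g_i$, with $u_i$ and $g_i$ locally uniformly bounded, then a subsequence of $(u_i)$ converges locally uniformly, and its gradients converge in $L^p_{\rm loc}$.*

Continuity and uniform convergence follow from the interior Hölder estimate [D, Chapters III and IV, Theorem 1.1]. Caccioppoli's inequality bounds the gradients in $L^p_{\rm loc}$. Testing the difference of two equations with $\zeta(u_i-u_j)$, where $\zeta\ge0$ is a cutoff, gives
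$$\iint\zeta\,\big(\mathcal A(\nabla u_i)-\mathcal A(\nabla u_j)\big)\cdot\nabla(u_i-u_j)\to0.$$
Hence the gradients converge. In particular, a monotone, locally bounded sequence of solutions of $\mathcal Lu=0$ converges to a solution.

## 3. Proof of Theorem 1

Fix $t^*<T$. The letters $c,C$ denote positive constants independent of the point of $\Omega\times(0,t^*]$ under consideration. We write $X\asymp Y$ for $cY\le X\le CY$.

### Step 1. The balance relation

Let $D=\max_\Omega d<\mu$ and $m=Z(D)>0$, so that $M\ge m$. Fix $\gamma$ with $\max\{1,p-1\}<\gamma<\rho$. Potter's bound and Karamata's integration theorem [BGT, 1.5.6, 1.5.8, 1.5.10] give
$$f(\lambda s)\ge c\lambda^\gamma f(s)\qquad(\lambda\ge1,\ s\ge m),\tag{3}$$
$$G(s)\asymp\frac{s}{f(s)},\qquad H(s)^p\asymp\frac{s^{p-1}}{f(s)}\qquad(s\ge m).\tag{4}$$
These are statements for large $s$, extended down to $m$ by continuity and positivity.

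By (H2), $K/k$ has a finite limit at $0$. The limit is $0$, because $k/K=(\log K)'$ is not integrable there. Hence $sk(s)/K(s)\to1/\ell$, and there is $\theta\in(0,1)$ with
$$\theta\le\frac{sk(s)}{K(s)}\le\frac1\theta\qquad(0<s\le D).\tag{5}$$
Integration gives $z^{1/\theta}\le K(zs)/K(s)\le z^\theta$ for $0<z\le1$. Using (5) again,
$$c\,z^{1/\theta-1}\le\frac{k(zs)}{k(s)}\le C\,z^{\theta-1}\qquad(0<z\le1,\ 0<s\le D).\tag{6}$$

The definition of $M$ says that
$$\max\left\{\frac{G(M)}{t\,k^p(d)},\ \frac{H(M)^p}{K(d)^p}\right\}=1.$$
By (4) and (5), this yields
$$k^p(d)\,f(M)\asymp\frac Mt+\frac{M^{p-1}}{d^p}.\tag{7}$$

For a point $(x_0,t_0)\in\Omega\times(0,t^*]$ we use the notation
$$d_0=d(x_0),\quad M_0=M(x_0,t_0),\quad B=B(x_0,d_0/2),\quad h(x)=1-\Big(\frac{2|x-x_0|}{d_0}\Big)^{p'}.$$
By (6), $b\asymp k^p(d_0)$ on $B\times(0,t^*]$. The field $\mathcal A(\nabla h)$ is a constant multiple of $x-x_0$, and in $B$
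$$|\nabla h|\le 2p'/d_0,\qquad-\Delta_ph=N(p')^{p-1}(2/d_0)^p.$$

### Step 2. The upper barrier

*Every solution $u$ defined near $\overline B\times[t_0/2,t_0]$ satisfies $u(x_0,t_0)\le CM_0$.*

Choose $a>0$ so large that $a+1\le a\gamma$ and $a(p-1)+p\le a\gamma$. On $B\times(t_0/2,t_0]$ put
$$w=(2t/t_0-1)^{-a}+h^{-a}\ge1.$$
Then $-w_t\le Cw^\gamma/t_0$, and
$$\Delta_pw=a^{p-1}h^{-a(p-1)-p}\big[(a+1)(p-1)|\nabla h|^p-h\,\Delta_ph\big]\le Cd_0^{-p}h^{-a\gamma}\le Cd_0^{-p}w^\gamma.\tag{8}$$
For $\Lambda\ge1$, (3) gives
$$\mathcal L(\Lambda M_0w)\ge w^\gamma\Big[c\Lambda^\gamma k^p(d_0)f(M_0)-C\Lambda\frac{M_0}{t_0}-C\Lambda^{p-1}\frac{M_0^{p-1}}{d_0^p}\Big].$$
By (7) and the choice of $\gamma$, this is non-negative for a large $\Lambda$ independent of $(x_0,t_0)$. Since $w$ is infinite on the parabolic boundary of its cylinder, (T1) gives $u(x_0,t_0)\le2\Lambda M_0$.

### Step 3. The two extremal solutions

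For large $j$ let $Q_j=\{d>1/j\}\times(1/j,T-1/j)$. Let $u_{j,n}$ be the solution in $Q_j$ with boundary value $n$, given by (T2). By (T1) it is non-decreasing in $n$. It is non-increasing in $j$, because $u_{j+1,n}\le n$. Define
$$u_n=\lim_{j\to\infty}u_{j,n},\qquad\underline u=\lim_{n\to\infty}u_n,\qquad\overline u=\lim_{j\to\infty}\lim_{n\to\infty}u_{j,n}.$$
On a compact subset of $\Omega\times(0,t^*]$, Step 2 gives $u_{j,n}\le CM$ for all $n$, once $j$ is large. As $t^*$ is arbitrary, (T3) shows that $u_n$, $\underline u$ and $\overline u$ are solutions in $Q$. They satisfy
$$0\le\underline u\le\overline u\le CM\quad\text{in }\Omega\times(0,t^*].$$

Let $u$ be any large solution. Since $u_n$ is bounded, (T1) gives $u_n\le u$. Since $u$ is bounded on $Q_j$, (T1) gives $u\le u_{j,n}$ there for large $n$. Hence $\underline u\le u\le\overline u$.

We shall also use the following property.

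**(P)** *Let $E\subset\Omega$ be open and $t_0<T$. Let $v\in C(\overline E\times[0,t_0])$ be a subsolution in $E\times(0,t_0)$ with $v\le0$ on $(\partial E\cap\Omega)\times[0,t_0]$. Then $v\le\underline u$ in $E\times(0,t_0]$.*

To see this, take $n\ge\max v$ and $j$ large. At each point of the parabolic boundary of $(E\times(0,t_0))\cap Q_j$, either $v\le0$ or $u_{j,n}=n$. So $v\le u_{j,n}$ in that cylinder. Let $j\to\infty$.

### Step 4. The two lower barriers

For a height $s>0$, denote the sizes of the three terms of the equation at $(x_0,t_0)$ by
$$I=\frac{s}{t_0},\qquad S=\frac{s^{p-1}}{d_0^p},\qquad A=k^p(d_0)f(s).$$
The constants $C_1,c_1$ below do not depend on $s$.

*Initial barrier.* On $B\times(0,t_0)$ take
$$v=s\Big(h-\frac{t}{2t_0}\Big).$$
Since $v\le s$, we have $\mathcal Lv\le-I/2+C(S+A)$. By (P), there is $C_1$ such that
$$I\ge C_1(S+A)\quad\Longrightarrow\quad\underline u(x_0,t_0)\ge s/2.\tag{9}$$

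*Lateral barrier.* Fix $\delta\in(0,D/2)$ such that, on $\{d<2\delta\}$, the function $d$ is $C^2$ and $d|\Delta d|\le(1-\theta)(p-1)/2$. Suppose $d_0\le\delta$. On $E=\{d<2d_0\}$ take
$$v=s(1-z^\theta),\qquad z=\frac{d}{2d_0}\in(0,1).$$
Since $|\nabla d|=1$,
$$\Delta_pv=(s\theta)^{p-1}z^{\theta(p-1)}d^{-p}\big[(1-\theta)(p-1)-d\,\Delta d\big]\ge cS\,z^{\theta(p-1)-p}.$$
On the other hand, (6) gives
$$bf(v)\le CA\,z^{\theta p-p}\le CA\,z^{\theta(p-1)-p}.$$
By (P), there is $c_1>0$ such that
$$A\le c_1S\ \text{ and }\ d_0\le\delta\quad\Longrightarrow\quad\underline u(x_0,t_0)\ge(1-2^{-\theta})s.\tag{10}$$

*One of the two barriers applies.* Take $s=\varepsilon M_0$ with $0<\varepsilon<1$, and suppose $s\ge m$. By (3) and (7),
$$A\le\eta\,(I+S),\qquad\eta=C\varepsilon^{\gamma-\max\{1,p-1\}}.$$
Fix $\varepsilon$ so small that $\eta(C_1+1)\le c_1/(1+c_1)$. If the hypothesis of (9) fails, then $A\le\eta(C_1+1)(S+A)$, and so $A\le c_1S$. By (5), this implies
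$$K(d_0)^p\le Cs^{p-1}/f(s).$$
The right side tends to $0$ as $s\to\infty$. Thus $d_0\le\delta$ when $s$ is large, and (10) applies. We conclude that there is a constant $M_*$ with
$$\underline u\ge cM\quad\text{wherever }M\ge M_*\text{ and }t\le t^*.$$

*The remaining region.* From its definition, $M\to\infty$ as $\min\{d,t\}\to0$. So for some $\sigma>0$ we have $\underline u\ge cM\ge1$ whenever $\min\{d,t\}\le\sigma$ and $t\le t^*$.

On the remaining cylinder $\{d>\sigma\}\times(\sigma,t^*]$, both $b$ and $M$ are bounded. Since $f(s)\le Cs$ on $[0,1]$, the function $e^{-Lt}$ is a subsolution there for large $L$. By (T1), $\underline u\ge e^{-LT}\ge cM$ on that cylinder.

This proves (2). In particular $\underline u$ and $\overline u$ are large solutions. Step 2 used only the lower bound for $b$, and Step 4 only the upper bound. Parts 1 and 2 follow.

### Step 5. Parts 3 and 4

It remains to compare $M$ with the functions in (1). Put $G^*(s)=\int_s^\infty d\sigma/f^*(\sigma)$, so that $G^*(\xi^*(t))=t$. We use three observations:

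* If $s\ge Z(d)$, then $M\le s$ is equivalent to $G(s)\le t\,k^p(d)$.
* If $s\ge Z(d)$, then $Z^{-1}(s)\le d$.
* By (3), $G(\lambda s)\le C\lambda^{1-\gamma}G(s)$ for $\lambda\ge1$ and $s\ge m$.

*Let $k$ be non-decreasing.* Then $f^*\le k^p(d)f$, and hence $G\le k^p(d)G^*$, on $[Z(d),\infty)$. Evaluating at $\max\{\xi^*(t),Z(d)\}$ gives $M\le\max\{\xi^*(t),Z(d)\}$. Also, for a fixed large $\lambda$,
$$G(\lambda M)\le C\lambda^{1-\gamma}t\,k^p(D)\le t,$$
so $\xi(t)\le\lambda M$.

*Let $k$ be non-increasing.* Then $k^p(d)G^*\le G$ on $[Z(d),\infty)$. Evaluating at $M$ gives $G^*(M)\le t$, that is, $\xi^*(t)\le M$. Also, with $s=\max\{\xi(t),Z(d)\}$ and a fixed large $\lambda$,
$$G(\lambda s)\le C\lambda^{1-\gamma}t\le t\,k^p(D)\le t\,k^p(d),$$
so $M\le\lambda s$.

Since $Z(d)\le M$ in both cases, (2) implies (1).

Finally, suppose $b$ is non-decreasing in $t$. For $0<\sigma<T$, the function $u_n(x,t+\sigma)$ is a bounded subsolution in $\Omega\times(0,T-\sigma)$. By (T1) it lies below $\underline u(x,t)$. Letting $n\to\infty$ proves part 4. ∎

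## 4. Why the two corrections are needed

In both examples $\Omega$ is the unit ball, $T=1$ and $k=1$. Conditions (H1)–(H3) and (C) all hold.

**Example 1.** Let $p=3$, $f(s)=s^3$ and $b=1-t$. The function $v=|x|^{3/2}/(1-t)$ satisfies
$$\mathcal Lv=\frac{|x|^{3/2}-9N/4+|x|^{9/2}}{(1-t)^2}<0.$$
By (T1), every large solution satisfies $u\ge v$. Hence $u(x,t)\to\infty$ as $t\to1$ for $x\ne0$. So no large solution is non-increasing in $t$, and none stays locally bounded up to $T$.

**Example 2.** Let $p=2$, $f(s)=s^2$ and $b=(1-t)^{-2}$. Fix $x_0$, and put $w=(2t-1)^{-2}+h^{-2}$ on $B\times(1/2,1)$. As in Step 2, $-w_t+\Delta w\le Cw^2$, with $C$ depending on $d_0$. Therefore
$$\mathcal L\big(\Lambda(1-t)w\big)\ge\big(\Lambda^2-(C+1)\Lambda\big)w^2\ge0$$
for large $\Lambda$. By (T1), every positive solution satisfies $u(x_0,t)\to0$ as $t\to1$. So no solution blows up at $\partial\Omega$ uniformly for $t\in(0,1)$.

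## 5. Supplement: asymptotics and uniqueness

The next result contains Theorems 1.2 and 1.3 of [WPC]. There, the lower limit in (b) requires $p>2N/(N+2)$ and $f(s)/s$ increasing, and (c) requires $k=1$.

**Theorem 2.** *Assume (H1) and (H2). Let $u$ be a large solution and $r=(\rho+1)/(\rho+1-p)$.*

*(a) Assume (H3). Let $y\in\partial\Omega$ and $0<t_0<T$. If $b/k^p(d)\to\beta$ as $(x,t)\to(y,t_0)$, then*
$$\frac{u(x,t)}{Z(d)}\to\Big(\frac{r+\ell-1}{r\beta}\Big)^{(r-1)/p}\quad\text{as }(x,t)\to(y,t_0).$$

*(b) Let $x_0\in\Omega$. If $b\to b_0$ as $(x,t)\to(x_0,0)$, then $u(x_0,t)/\xi(b_0t)\to1$ as $t\to0$.*

*(c) If $p=2$ and $f$ is convex, the large solution is unique.*

**Proof of (a).** We rescale at the boundary, as is common in the elliptic theory. Karamata's theorem gives $F(s)\sim sf(s)/(\rho+1)$ and $H(s)\sim(r-1)s(p'F(s))^{-1/p}$ at infinity. Also $sk(s)\sim K(s)/\ell$ at $0$. Hence $k$ and $Z$ are regularly varying at $0$, with indices $1/\ell-1$ and $-\nu$, where $\nu=(r-1)/\ell$. Moreover,
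$$\frac{s^pk^p(s)f(Z(s))}{Z(s)^{p-1}}\to\kappa:=\frac{\nu^p(\rho+1)}{p'}\qquad(s\to0).$$
The function $\tau(s)=s^pZ(s)^{2-p}$ has index $p-\nu(2-p)$, which is positive by (H3). Thus $G(Z(d))/k^p(d)\asymp\tau(d)\to0$. It follows that $M=Z(d)$ near $(y,t_0)$, and so $u\asymp Z(d)$ there by (2).

Let $\lambda\in(0,\infty)$ be the upper limit of $u/Z(d)$ at $(y,t_0)$, attained along $(x_i,t_i)$. With $d_i=d(x_i)$, put
$$v_i(z,\sigma)=\frac{u(x_i+d_iz,\ t_i+\tau(d_i)\sigma)}{Z(d_i)},\qquad|z|<\tfrac12,\quad|\sigma|<1.$$
Then $v_i\asymp1$. Also $d(x_i+d_iz)/d_i\to\omega(z):=1+e\cdot z$ uniformly, where $e$ is the inner unit normal at $y$. By (T3) and the uniform convergence theorem for regularly varying functions [BGT, 1.5.2], a subsequence converges to a solution $v$ of
$$v_\sigma-\Delta_pv+\beta\kappa\,\omega^{p(1/\ell-1)}v^\rho=0.$$
By the choice of $\lambda$, we have $v\le\psi:=\lambda\omega^{-\nu}$, with equality at the origin.

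Suppose $\beta\kappa\lambda^\rho>\Delta_p\psi(0)$. Since $\nabla\psi\ne0$, the function $\psi+|z|^4+\sigma^2-\varepsilon$ is then a supersolution in a fixed small cylinder around the origin, for all small $\varepsilon>0$. For small $\varepsilon$ it lies above $v$ on the parabolic boundary and below $v$ at the origin. This contradicts (T1). Therefore
$$\beta\kappa\lambda^\rho\le\Delta_p\psi(0)=(p-1)(\nu+1)(\lambda\nu)^{p-1},$$
which simplifies to $\beta\lambda^{p/(r-1)}\le(r+\ell-1)/r$.

If $\lambda$ is instead the lower limit, then $v\ge\psi$. The same argument with $\psi-|z|^4-\sigma^2+\varepsilon$ gives the reverse inequality. ∎

**Proof of (b).** Given $0<\varepsilon<b_0/2$, choose a ball $B'\Subset\Omega$ centred at $x_0$ and $t_1>0$ such that $|b-b_0|\le\varepsilon$ on $B'\times(0,t_1)$. Define $h$ as before, for the ball $B'$. By (3) and (8), the function $W=\Lambda h^{-a}$ satisfies $\Delta_pW\le\varepsilon f(W)$ for large $\Lambda$.

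Let $\sigma>0$. Since $f$ is increasing, $\xi((b_0-2\varepsilon)(t-\sigma))+W$ is a supersolution for $\sigma<t<t_1$. Likewise, $\xi((b_0+2\varepsilon)(t+\sigma))-W$ is a subsolution where it is positive. Applying (T1) and letting $\sigma\to0$ gives
$$\xi((b_0+2\varepsilon)t)-\Lambda\le u(x_0,t)\le\xi((b_0-2\varepsilon)t)+\Lambda.$$
The function $\xi$ is regularly varying at $0$ with index $-1/(\rho-1)$. Divide by $\xi(b_0t)$, let $t\to0$, and then let $\varepsilon\to0$. ∎

**Proof of (c).** We use the convexity argument of Marcus and Véron, as presented in [V]. By (2), for small $\varepsilon>0$ the function $w=(1+\varepsilon)\underline u-\varepsilon\overline u$ satisfies $w\ge\underline u/2$ on $\Omega\times(0,t^*]$. Convexity gives $f(w)\ge(1+\varepsilon)f(\underline u)-\varepsilon f(\overline u)$, so $w$ is a supersolution. It is infinite on the parabolic boundary, so $w\ge u_n$ for every $n$. Hence $w\ge\underline u$, which means $\overline u\le\underline u$. ∎

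## Appendix. The time derivative

We check that a continuous solution of $u_t-\Delta_pu=g$, with $g\in L^\infty_{\rm loc}$, has $u_t\in L^2_{\rm loc}$. This is needed only to match the definition in [WPC].

First, $\mathcal A(\nabla u)\in L^2_{\rm loc}$. For $p\le2$ this holds because $2p-2\le p$. For $p>2$, solutions with bounded right side have locally bounded gradient [KM].

On a cylinder $U\Subset Q$ with initial time $t_1$, put
$$u^\varepsilon(t)=\frac1\varepsilon\int_{t_1}^te^{(s-t)/\varepsilon}u(s)\,ds,\qquad w=\partial_tu^\varepsilon=\frac{u-u^\varepsilon}{\varepsilon}.$$
Then $w+\varepsilon w_t-\Delta_pu=g$. By monotonicity of $\mathcal A$,
$$\mathcal A(\nabla u)\cdot\nabla w\ge\mathcal A(\nabla u^\varepsilon)\cdot\nabla w=\tfrac1p\,\partial_t|\nabla u^\varepsilon|^p.$$
Test with $\zeta^2w$, where $\zeta\in C_c^\infty(U)$. Integration by parts in $t$ and Young's inequality give
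$$\iint\zeta^2w^2\le C_\zeta\iint_U\big(|\nabla u^\varepsilon|^p+|\mathcal A(\nabla u)|^2+|u-u^\varepsilon|^2+g^2\big).$$
The right side stays bounded as $\varepsilon\to0$, and $u^\varepsilon\to u$ in $L^2(U)$. Hence $u_t\in L^2_{\rm loc}$.

## References

[BDD] C. Bandle, G. Díaz, J. I. Díaz, Solutions d'équations de réaction-diffusion non linéaires explosant au bord parabolique, *C. R. Acad. Sci. Paris Sér. I* 318 (1994), 455–460.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BF] H. Brezis, A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, *J. Math. Pures Appl.* 62 (1983), 73–97.

[CCEG] M. Chuaqui, C. Cortázar, M. Elgueta, J. García-Melián, Uniqueness and boundary behavior of large solutions to elliptic problems with singular weights, *Commun. Pure Appl. Anal.* 3 (2004), 653–662.

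[D] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.

[DPP] Y. Du, R. Peng, P. Poláčik, The parabolic logistic equation with blow-up initial and boundary values, *J. Anal. Math.* 118 (2012), 297–316.

[K] J. B. Keller, On solutions of $\Delta u=f(u)$, *Comm. Pure Appl. Math.* 10 (1957), 503–510.

[KM] T. Kuusi, G. Mingione, Potential estimates and gradient boundedness for nonlinear parabolic systems, *Rev. Mat. Iberoam.* 28 (2012), 535–576.

[O] R. Osserman, On the inequality $\Delta u\ge f(u)$, *Pacific J. Math.* 7 (1957), 1641–1647.

[V] L. Véron, A note on maximal solutions of nonlinear parabolic equations with absorption, arXiv:0906.0669.

[WPC] M. Wang, P. Y. H. Pang, Y. Chen, Initial and boundary blow-up problem for $p$-Laplacian parabolic equation with general absorption, arXiv:1406.0989.
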